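\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{conjecture}[lemma]{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}

\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\End}{End}
\newcommand{\KR}{\mathrm{KR}}
\newcommand{\rKR}{\overline{\mathrm{KR}}}
\newcommand{\rH}{\overline{H}}
\newcommand{\rC}{\overline{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Sl}{\mathfrak{sl}}
\newcommand{\Vect}{\mathfrak{vect}(1|1)}

\begin{document}
\parindent0em
\setlength\parskip{.1cm}

\title[Knight moves and torsion]{On knight moves and torsion in the Khovanov--Rozansky homology of knots}
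\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the Lie superalgebra of polynomial vector fields in one even and one odd variable acts on the HOMFLY-PT homology of every closed braid. We use this to prove the knight move decomposition conjectured by Dunfield, Gukov and Rasmussen for every knot in all degrees with $a+q\neq0$, and in all degrees for knots that are closures of $3$-braids or of positive braids. We then prove an analogue of Shumakovitch's torsion conjecture: the integral $\Sl(p)$ homology of every non-trivial knot contains $p$-torsion for every prime $p$ that is at least the braid index. We also show that the $\Sl(2)$-action on the reduced HOMFLY-PT homology of a knot extends to an action of $\Sl(2|1)$.
\end{abstract}

\maketitle

\section{Introduction}

Early computations of Khovanov homology revealed two patterns. All but two of the rational generators came in knight move pairs \cite{BN}, and every non-trivial knot had torsion of order $2$ \cite{Sh}. For closures of $3$-braids there is now a complete picture. Sch\"utz \cite{Sc} proved that they satisfy the Knight Move Conjecture and that all their torsion has order $2$, the latter confirming a conjecture of Przytycki and Sazdanovi\'c \cite{PS}. For arbitrary knots the Knight Move Conjecture fails \cite{MM}, and the existence of torsion is an open problem.

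In this paper we show that both patterns lead to theorems about all knots, once $\Sl(2)$ is replaced by $\Sl(N)$ with $N$ at least the number of strands. In this range the relevant invariant is the reduced rational HOMFLY-PT homology $\rH(K)$ of Khovanov and Rozansky \cite{KR2}. We use the gradings $(a,q,t)$ of \cite{DGR}, in which the positive trefoil has Poincar\'e polynomial $a^2q^{-2}+a^2q^2t^2+a^4t^3$. Rasmussen \cite{Ra} constructed a spectral sequence from $\rH(K)$ to $\Q$, analogous to the Lee spectral sequence. Its first differential $d_1$ has degree $(-2,2,-1)$. In terms of this differential, the knight move part of the conjectures in \cite{DGR} reads as follows.

\begin{conjecture}[Dunfield--Gukov--Rasmussen \cite{DGR}]\label{con:dgr}
For every knot $K$ the homology of $(\rH(K),d_1)$ is one-dimensional. In particular, the Poincar\'e polynomial of $\rH(K)$ is of the form
\[
(a/q)^{S}+(1+a^2q^{-2}t)\,Q(a,q,t),
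\]
where $S\in\Z$ and $Q$ has non-negative coefficients.
\end{conjecture}

For thin knots this holds because the higher differentials vanish for degree reasons. Since $d_1$ preserves $a+q$, the conjecture consists of one statement for each value of $a+q$. We prove all of these but one, with no restriction on the knot.

\begin{theorem}\label{thm:knight}
For every knot $K$ the complex $(\rH(K),d_1)$ is exact in all degrees with $a+q\neq0$. If $K$ is the closure of a $3$-braid or of a positive braid, then {\em Conjecture \ref{con:dgr}} holds for $K$.
\end{theorem}

For a general knot we do not decide what happens at $a+q=0$. This is no obstacle to the study of torsion, where the main open problem is the following.

\begin{conjecture}[Shumakovitch \cite{Sh}]\label{con:shum}
The Khovanov homology of a non-trivial knot contains an element of order $2$.
\end{conjecture}

This is known for particular classes, such as alternating knots \cite{Sh}, knots of unknotting number one \cite{GW}, and positive and semi-adequate knots \cite{Ch}. It is the case $p=2$ of the statement that the integral $\Sl(p)$ homology $\KR_p(K;\Z)$ of a non-trivial knot contains an element of order $p$. For each knot we prove this for all primes from the braid index onwards.

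\begin{theorem}\label{thm:torsion}
Let $K$ be a non-trivial knot which is the closure of an $n$-braid, and let $p\geq n$ be a prime. Then $\KR_p(K;\Z)$ contains an element of order $p$. In fact, its $p$-primary torsion is a direct sum of at least $(\dim\rH(K)-1)/6$ non-trivial cyclic groups.
\end{theorem}

Conjecture \ref{con:shum} itself remains open; Remark \ref{rem:shum} records what the argument gives for $p=2$.

Both theorems come from an odd symmetry. Let $\Vect$ be the Lie superalgebra of derivations of $\Q[x,\psi]$, where $x$ is even and $\psi$ is odd. In Theorem \ref{thm:action} we construct an action of $\Vect$ on the HOMFLY-PT complex of any closed braid, in which $x^N\partial_\psi$ acts as Rasmussen's differential $d_N$. The vector field $\psi\partial_x$ then gives an operator $d^*$ with
\[
d_1d^*+d^*d_1=\tfrac12(a+q).
\]
This operator is compatible with the $\Sl(2)$-action of Gorsky, Hogancamp and Mellit \cite{GHM}.

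\begin{theorem}\label{thm:super}
For every knot $K$ the $\Sl(2)$-action on $\rH(K)$ extends to an action of $\Sl(2|1)$ in which $d_1$ is an odd root vector. Furthermore, fix a value of $t-a-q/2$, and let $b_j$ be the dimension of the part of $\rH(K)$ with this value and with $q=2j$. Then $b_{-j}=b_j$ and $b_0\geq b_1\geq b_2\geq\cdots$.
\end{theorem}

The $\Sl(2)$-action alone gives the symmetry and $b_j\geq b_{j+2}$ for $j\geq0$. If $\rH(K)$ is thin, the $b_j$ are the absolute values of the coefficients of the Alexander polynomial, and we get the unimodality that Fox conjectured for alternating knots. Our actions are defined from a braid word. We do not claim, and do not need, that they are independent of this choice.

The closest earlier construction is the action of the positive Witt algebra on HOMFLY-PT homology due to Khovanov and Rozansky \cite{KR3}. It concerns even vector fields, and like ours it requires a twist at the crossings. For torus knots, Gorsky, Oblomkov, Rasmussen and Shende \cite{GORS} proposed a model based on rational Cherednik algebras, and showed using Dunkl operators that their version of $d_1$ has one-dimensional homology. One can view $d^*$ as a counterpart of that argument for arbitrary braids. The interaction of the $\Sl(2)$-action with the $d_N$ was studied by Chandler and Gorsky \cite{CG}. Our technique is to define operators over a field of rational functions and then to check regularity in codimension one, as is common for Soergel bimodules. The step from $d_1$ to torsion imitates \cite{Sh} and relies on a splitting theorem of Wang \cite{Wa}.

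\section{Generalities on Khovanov--Rozansky homology}\label{sec:general}

We use the description in terms of Soergel bimodules \cite{Kh}. Fix a braid word on $n$ strands with crossings $1,\ldots,\ell$ and writhe $w$. When a crossing $c$ is under discussion, $i$ and $i+1$ denote the positions of its two strands. Let $R=\Q[x_1,\ldots,x_n]$, and let $\Lambda$ be the exterior algebra on $\psi_1,\ldots,\psi_n$. For a commutative $\Q$-algebra $A$ we write $A[\Psi]=A\otimes\Lambda$. All brackets are supercommutators.

For $S\subset\{1,\ldots,\ell\}$ let $B_S$ be the commutative $\Q$-algebra with generators $x_j^c$, where $1\leq j\leq n$ and $0\leq c\leq\ell$, and the following relations. If $c\notin S$, then $x^c_j=x^{c-1}_j$ for all $j$. If $c\in S$, then $x^c_j=x^{c-1}_j$ for $j\neq i,i+1$, and
\[
x^c_i+x^c_{i+1}=x^{c-1}_i+x^{c-1}_{i+1},\qquad x^c_i\,x^c_{i+1}=x^{c-1}_i\,x^{c-1}_{i+1}.
\]
Here the superscripts are indices. We put $x_j=x_j^0$ and $x_j'=x_j^\ell$, so that $B_S$ is an $R$-algebra. The Hochschild cohomology of $B_S$ is
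\[
H_S=H(B_S[\Psi],\kappa),\qquad \kappa=\sum_{j=1}^n(x_j-x_j')\psi_j,
\]
where $\kappa$ acts by multiplication. The elements $x_j$ and $x'_j$ act in the same way on $H_S$.

Let $\tau_c=x_i^{c-1}-x_{i+1}^c$. For $c\notin S$ we have the quotient map $\mu_c\colon B_{S\cup\{c\}}\to B_S$, and the map $\nu_c\colon B_S\to B_{S\cup\{c\}}$ given by multiplication with $\tau_c$. We give both of them the sign $(-1)^{|S\cap\{1,\ldots,c-1\}|}$ and view them as odd operators on
\[
C=\bigoplus_S H_S.
\]
For a positive crossing let $\partial_c=\mu_c$ and $\theta_c=\nu_c$. For a negative crossing let $\partial_c=\nu_c$ and $\theta_c=\mu_c$. All brackets among these operators vanish, except for $[\partial_c,\theta_c]=\tau_c$. The \emph{HOMFLY-PT complex} is $C$ with the differential $\partial=\sum_c\partial_c$. An operator on the $H_S$ which is odd in the $\psi_j$ is always extended to $C$ with the sign $(-1)^{|S|}$.

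Let $S^+$ and $S^-$ be the sets of positive and of negative crossings in $S$. An element of $H_S$ of polynomial degree $l$ and exterior degree $k$ has
\begin{gather*}
a=2k+(w-n+1),\qquad q=2(l-|S^-|)-(w-n+1),\\
t=k+|S^+|-|S^-|.
\end{gather*}
In particular,
\begin{equation}\label{eq:weight}
\tfrac12(a+q)=l+k-|S^-|.
\end{equation}
Put $\bar x=\frac1n\sum_j x_j$, $\bar\psi=\frac1n\sum_j\psi_j$ and $z_j=x_j-\bar x$. If we use the subalgebras generated by differences of the $x_j^c$ and by differences of the $\psi_j$, we get the \emph{reduced complex} $\rC$, and
\begin{equation}\label{eq:split}
C=\rC\otimes\Q[\bar x,\bar\psi].
\end{equation}
If the braid closes to a knot $K$, then $\rH(K)=H(\rC,\partial)$. This is finite dimensional, and $a$ and $q$ take even values on it.

Given a symmetric polynomial $W\in R$, write $W(x)-W(x')=\sum_jW_j\cdot(x_j-x_j')$ with $W_j\in\Q[x,x']$. As $W(x)=W(x')$ in $B_S$, the operator $\sum_jW_j\,\partial/\partial\psi_j$ anticommutes with $\kappa$. It induces an $R$-linear operator $d_W$ on $C$ which anticommutes with all $\partial_c$ and $\theta_c$. For an integer $N\geq0$ we write $d_N$ for the operator belonging to $W=\sum_jx_j^{N+1}/(N+1)$. Then $d_0=\partial/\partial\bar\psi$, and $d_1$ preserves $\rC$.

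We denote the unreduced and reduced $\Sl(N)$ homologies by $\KR_N$ and $\rKR_N$. They were defined over $\Q$ in \cite{KR1}, and foams provide finitely generated free complexes over $\Z$, see \cite{QR,Wa}. We need three results from the literature.

\begin{theorem}[Rasmussen \cite{Ra}]\label{thm:rasmussen}
\leavevmode
\begin{enumerate}
\item Each $H_S$ is a finitely generated free $R$-module (see also \cite{WW}).
\item For $N\geq1$ the homology $C_N=H(C,d_N)$ is concentrated in exterior degree $0$, and $(C_N,\partial)$ is the rational $\Sl(N)$ complex of the braid closure. It is free over $\Q[x_1]/(x_1^N)$, and $C_N/x_1C_N$ is the reduced $\Sl(N)$ complex.
\item For a knot $K$ there is a spectral sequence from $\rH(K)$ to $\rKR_N(K;\Q)$. For $N=1$ it converges to a copy of $\Q$ with $a+q=t=0$, its first differential is $d_1$, and its $k$-th differential has degree $(-2k,2k,-1)$.
\end{enumerate}
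\end{theorem}

Assume that the braid closes to a knot, and travel once around it, starting at $x_1$. Each time a crossing $c$ is passed, record $\theta_c$ if the strand moves from position $i$ to position $i+1$, and $-\theta_c$ otherwise. This gives operators $\eta_1,\ldots,\eta_{2\ell}$, and $[\partial,\eta_k]$ is the difference of the variables before and after the $k$-th passage. Taking partial sums, we find linear combinations $\zeta_j$ of the $\theta_c$ with
\begin{equation}\label{eq:slide}
[\partial,\zeta_j]=z_j,\qquad j=1,\ldots,n.
\end{equation}
On the reduced homology of a knot, the tautological class $F_2$ of \cite{GHM} is given, up to a non-zero scalar, by the chain map $e=\sum_{k<k'}\eta_k\eta_{k'}$. All we use of this formula is that $e$ is a linear combination of products $\theta_c\theta_{c'}$. In particular, $[e,d_1]=0$, compare \cite{CG}.

\begin{theorem}[Gorsky--Hogancamp--Mellit \cite{GHM}]\label{thm:lefschetz}
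For every knot $K$ and every $j\geq0$ the map
\[
e^j\colon\rH^{a,-2j,t}(K)\to\rH^{a,2j,t+2j}(K)
\]
is an isomorphism. Hence $e$ extends to an $\Sl(2)$-triple $(e,q/2,f)$ on $\rH(K)$ which commutes with $a$.
\end{theorem}

\begin{theorem}[Wang \cite{Wa}]\label{thm:wang}
For every prime $p$ and every knot $K$ we have, up to a grading shift,
\[
\KR_p(K;\F_p)\cong\rKR_p(K;\F_p)\otimes\F_p[x]/(x^p).
\]
\end{theorem}

\section{The HOMFLY-PT complex away from the diagonals}\label{sec:generic}

Let $F$ be the field of fractions of $R$. A \emph{state} is a set $X$ of crossings. It assigns one of $x_1,\ldots,x_n$ to each $x_j^c$: start with $x_j^0=x_j$, interchange the two values at each crossing in $X$, and keep them at all other crossings. For $X\subset S$ this defines a homomorphism of $R$-algebras $B_S\to R$, which we write as $b\mapsto b(X)$. We call $X$ \emph{closed} if $x'_j(X)=x_j$ for all $j$.

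\begin{lemma}\label{lm:states}
Evaluation at the closed states $X\subset S$ gives an isomorphism
\[
H_S\otimes_RF\cong\bigoplus_{X\subset S\text{ closed}}F[\Psi].
\]
\end{lemma}

\begin{proof}
The ring $B_S$ is built from $R$ by adjoining, for each $c\in S$ in turn, a root of $(z-x_i^{c-1})(z-x_{i+1}^{c-1})$. Over $F$ the two factors are coprime at each step, so $B_S\otimes_RF\cong\prod_{X\subset S}F$. On the factor belonging to $X$ the differential $\kappa$ is $0$ if $X$ is closed. Otherwise it is multiplication by a non-zero linear form in the $\psi_j$, which is acyclic.
\end{proof}

By Theorem \ref{thm:rasmussen}(1) we can regard $C$ as a subspace of $C\otimes_RF$. On each copy of $F[\Psi]$ we have
\begin{equation}\label{eq:dW}
d_W=\sum_{j=1}^n\frac{\partial W}{\partial x_j}\,\frac{\partial}{\partial\psi_j}.
\end{equation}
It follows that the $d_W$ anticommute with each other, and that $d_{WW'}=Wd_{W'}+W'd_W$.

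For a crossing $c$ let $\gamma_c=x_i^{c-1}-x_{i+1}^{c-1}$. Note that $\gamma_c(X)\neq0$ for every state $X$. For a closed state $X\subset S$ define
\[
P_{X,S}=\prod_{c\in S^-}\gamma_c(X),
\]
regarded as an element of the copy of $F[\Psi]$ belonging to $X$ and $S$. Let $V_X$ be the $\Q$-span of the $P_{X,S}$ with $S\supset X$, where $P_{X,S}$ has the parity of $|S|$. Then
\begin{equation}\label{eq:generic}
C\otimes_RF=\bigoplus_{X\text{ closed}}V_X\otimes_\Q F[\Psi].
\end{equation}

\begin{lemma}\label{lm:constant}
The operators $\partial_c$ and $\theta_c$ preserve the summands of {\em(\ref{eq:generic})}. On the summand belonging to $X$, both $\partial_c$ and $\gamma_c(X)^{-1}\theta_c$ are of the form $g\otimes1$ with $g\in\End_\Q(V_X)$.
\end{lemma}

\begin{proof}
If $c\in X$, then $\tau_c(X)=0$, and both $\mu_c$ and $\nu_c$ vanish on this summand. If $c\notin X$, then $\tau_c(X)=\gamma_c(X)$. In this case, up to sign, $\mu_c$ is the identity and $\nu_c$ is multiplication by $\gamma_c(X)$ between the corresponding copies of $F[\Psi]$. For $c\notin S$ and $S'=S\cup\{c\}$ this gives
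\begin{align*}
\mu_cP_{X,S'}&=\pm P_{X,S},&\nu_cP_{X,S}&=\pm\gamma_c(X)P_{X,S'}&&\text{if $c$ is positive,}\\
\nu_cP_{X,S}&=\pm P_{X,S'},&\mu_cP_{X,S'}&=\pm\gamma_c(X)P_{X,S}&&\text{if $c$ is negative,}
\end{align*}
which is the claim.
\end{proof}

A vector field $v=g(x,\psi)\partial_x+h(x,\psi)\partial_\psi\in\Vect$ acts on $F[\Psi]$ as the derivation
\[
\hat v=\sum_{j=1}^n\Big(g(x_j,\psi_j)\frac{\partial}{\partial x_j}+h(x_j,\psi_j)\frac{\partial}{\partial\psi_j}\Big),
\]
and $v\mapsto\hat v$ is a homomorphism of Lie superalgebras.

\begin{definition}
Let $\rho(v)$ be the operator on $C\otimes_RF$ which acts as $1\otimes\hat v$ on each summand of (\ref{eq:generic}).
\end{definition}

This is a representation of $\Vect$, and $[\partial,\rho(v)]=0$ by Lemma \ref{lm:constant}. In the coordinates of Lemma \ref{lm:states} it is given on $H_S\otimes_RF$ by
\begin{equation}\label{eq:twist}
\rho(v)=\hat v-\sum_{c\in S^-}\frac{\hat v(\gamma_c)}{\gamma_c},
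\end{equation}
where everything is evaluated state by state. This formula has poles along the diagonals $x_j=x_k$, so it is not clear that $\rho(v)$ preserves $H_S$. The next example shows why it does.

\begin{example}\label{ex:one}
Let $n=2$ and $S=\{1\}$, and put $\alpha=x_1-x_2$, $\alpha'=x_1'-x_2'$ and $\chi=\psi_1-\psi_2$. The reduced part of $B_S$ is $\Q[\alpha,\alpha']/(\alpha^2-\alpha'^2)$, and $\kappa=\frac12(\alpha-\alpha')\chi$. The cohomology is freely generated over $\Q[\alpha]$ by $\alpha+\alpha'$ and $\chi$. Evaluation at the only closed state identifies it with the ideal $(\alpha,\chi)$ of $\Q[\alpha,\chi]$.

The field $\psi\partial_x$ acts as $\chi\,\partial/\partial\alpha$ if the crossing is positive, and as $\chi\,\partial/\partial\alpha-\chi/\alpha$ if it is negative. Multiplication by $\chi/\alpha$ does not preserve $\Q[\alpha,\chi]$. It does preserve the ideal, because it sends $\alpha$ to $\chi$ and $\chi$ to $0$.
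\end{example}

\section{The HOMFLY-PT complex along a diagonal}\label{sec:diagonal}

Fix indices $j\neq k$, and let $O\subset F$ be the localization of $R$ at the prime ideal $(x_j-x_k)$. We write
\[
u=\tfrac12(x_j+x_k),\qquad\alpha=\tfrac12(x_j-x_k),\qquad\chi=\psi_j-\psi_k.
\]
For $s\geq0$ let
\[
A_s=O[\alpha_1,\ldots,\alpha_s]/(\alpha_1^2-\alpha^2,\ldots,\alpha_s^2-\alpha^2),
\]
and put $\alpha_0=\alpha$.

\begin{lemma}\label{lm:factors}
The $O$-algebra $B_S\otimes_RO$ is a finite product of algebras of the form $A_s$. In a factor $A_s$ the following hold.
\begin{enumerate}
\item For each $c$ there is an $m$ such that $x_1^c,\ldots,x_n^c$ are, in some order, the elements $u+\alpha_m$, $u-\alpha_m$, and $x_h$ with $h\neq j,k$. For $c=\ell$ we have $m=s$.
\item There are $s$ crossings $c\in S$, which we call \emph{special}, for which $\gamma_c=\pm2\alpha_m$ with some $m<s$. For all other $c\in S$ the element $\gamma_c$ is a unit.
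\end{enumerate}
\end{lemma}

\begin{proof}
We add the crossings one at a time, starting with $A_0=O$. A crossing outside $S$ changes nothing. At a crossing $c\in S$ we adjoin to a factor $A_m$ a root $z$ of $(z-y)(z-y')$, where $y$ and $y'$ are two of the elements listed in (1) and $\gamma_c=y-y'$.

If $\{y,y'\}=\{u+\alpha_m,u-\alpha_m\}$, then $\alpha_{m+1}=z-u$ is subject to the single relation $\alpha_{m+1}^2=\alpha^2$. We obtain $A_{m+1}$, and the crossing is special. Otherwise $y-y'$ is, up to sign, of the form $x_h-x_{h'}$ or $u\pm\alpha_m-x_h$ with $h,h'\neq j,k$. These are units, the latter because
\[
(u+\alpha_m-x_h)(u-\alpha_m-x_h)=(x_j-x_h)(x_k-x_h).
\]
We then obtain $A_m\times A_m$, with $z=y$ in one factor and $z=y'$ in the other.
\end{proof}

The module $H_S\otimes_RO$ is the direct sum of the $H(A_s[\Psi],\kappa)$ over these factors. Every state $X\subset S$ belongs to exactly one factor, and the states belonging to $A_s$ are the $2^s$ homomorphisms given by $\alpha_m\mapsto\pm\alpha$. A factor without closed states contributes a torsion module, which is $0$ as $H_S$ is free.

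Now consider a factor with a closed state. Then $x_h'=x_h$ for $h\neq j,k$, and after changing the sign of $\alpha_s$ if necessary (which can only happen for $s\geq1$), we have $x_j'=u+\alpha_s$. Therefore
\[
\kappa=(\alpha-\alpha_s)\chi,
\]
and the closed states are those with $\alpha_s\mapsto\alpha$. Evaluation at these states embeds the ring $M=A_s/(\alpha_s-\alpha)$ into a product of copies of $F$.

\begin{lemma}\label{lm:ideal}
The evaluation of {\em Lemma \ref{lm:states}} identifies $H(A_s[\Psi],\kappa)$ with $O[\Psi]$ if $s=0$, and with the ideal $I=(\alpha,\chi)$ of $M[\Psi]$ if $s\geq1$.
\end{lemma}

\begin{proof}
For $s=0$ we have $\kappa=0$. For $s\geq1$ write $\Lambda=\Lambda'\oplus\chi\Lambda'$, where $\Lambda'$ is generated by $\psi_j+\psi_k$ and the $\psi_h$ with $h\neq j,k$. The annihilator of $\alpha-\alpha_s$ in $A_s$ is generated by $\alpha+\alpha_s$. So the cohomology is
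\[
(\alpha+\alpha_s)A_s\otimes\Lambda'\;\oplus\;M\otimes\chi\Lambda'.
\]
Setting $\alpha_s=\alpha$ maps this isomorphically onto $\alpha M\otimes\Lambda'\oplus M\otimes\chi\Lambda'=I$.
\end{proof}

\begin{proposition}\label{prp:regular}
For every $v\in\Vect$ the operator $\rho(v)$ preserves $H_S\otimes_RO$.
\end{proposition}

\begin{proof}
As $\rho(v)$ acts state by state, we can treat each factor $A_s$ separately. The derivation $\hat v$ preserves $O[\Psi]$. If $s=0$, then every $\gamma_c$ with $c\in S$ is a unit of $O$, and the claim follows from (\ref{eq:twist}).

Let $s\geq1$. Both $\hat v(\alpha)$ and $\hat v(\chi)$ are of the form $g(x_j,\psi_j)-g(x_k,\psi_k)$ for some $g\in\Q[x,\psi]$. They therefore lie in the ideal $I_0=(\alpha,\chi)$ of $O[\Psi]$. It follows that $\hat v$ preserves $I_0$, and that
\[
\lambda=\frac{\hat v(\alpha)}{\alpha}\in O[\Psi]+\frac{\chi}{\alpha}\,O[\Psi].
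\]
As in Example \ref{ex:one}, multiplication by $\chi/\alpha$ preserves $I$. Hence $\lambda I\subset I$.

In every state we have $\alpha_m=\pm\alpha$, so $\hat v(\alpha_m)=\lambda\alpha_m$. The ideal $I$ is spanned by the products $g\varphi$, where $g$ is a monomial in the $\alpha_m$ and $\varphi\in I_0$, and
\[
\hat v(g\varphi)=(\deg g)\,\lambda g\varphi+g\,\hat v(\varphi)\in I.
\]
So $\hat v$ preserves $I$. It remains to check the other terms of (\ref{eq:twist}). If $c$ is special, then $\hat v(\gamma_c)/\gamma_c=\lambda$. If $c\in S$ is not special, then $\gamma_c$ is a unit of $M$, and $\hat v(\gamma_c)\in M[\Psi]+\lambda M[\Psi]$ by Lemma \ref{lm:factors}(1). In both cases multiplication by $\hat v(\gamma_c)/\gamma_c$ preserves $I$.
\end{proof}

\begin{theorem}\label{thm:action}
For every braid word, $\rho$ restricts to a representation of $\Vect$ on $C$ with the following properties.
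\begin{enumerate}
\item $[\partial,\rho(v)]=0$ for all $v$.
\item $\rho(x^N\partial_\psi)=d_N$ for all $N\geq0$.
\item $\rho(x\partial_x+\psi\partial_\psi)=\frac12(a+q)$.
\item The fields $x\partial_x$, $\psi\partial_\psi$, $x\partial_\psi$ and $\psi\partial_x$ preserve $\rC$.
\end{enumerate}
\end{theorem}

\begin{proof}
Since $H_S$ is a finitely generated free $R$-module, it is the intersection in $H_S\otimes_RF$ of its localizations at the prime ideals $\mathfrak p\subset R$ of height one. So it suffices to show that $\rho(v)$ preserves each of these. For $\mathfrak p=(x_j-x_k)$ this is Proposition \ref{prp:regular}. For any other $\mathfrak p$ all the $x_j-x_k$ are units of $R_{\mathfrak p}$. The proof of Lemma \ref{lm:states} then shows that the localization is $\bigoplus_XR_{\mathfrak p}[\Psi]$, which is preserved by (\ref{eq:twist}).

Property (1) follows from Lemma \ref{lm:constant}, and (2) from (\ref{eq:dW}). For $v=x\partial_x+\psi\partial_\psi$ we have $\hat v(\gamma_c)=\gamma_c$, and evaluation at a state preserves the polynomial degree. So (3) follows from (\ref{eq:twist}) and (\ref{eq:weight}).

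Finally, $\rho(\partial_x)$ and $\rho(\partial_\psi)$ act on (\ref{eq:split}) as $\partial/\partial\bar x$ and $\partial/\partial\bar\psi$, so their common kernel is $\rC$. The bracket of a linear vector field with a constant one is constant, and (4) follows.
\end{proof}

\begin{corollary}\label{cor:homotopy}
The operator $d^*=\rho(\psi\partial_x)$ acts on $H(C,\partial)$ and on $H(\rC,\partial)$ with degree $(2,-2,1)$, and satisfies
\[
(d^*)^2=0,\qquad d_1d^*+d^*d_1=\tfrac12(a+q).
\]
\end{corollary}

\begin{proof}
We have $[\psi\partial_x,\psi\partial_x]=0$ and $[x\partial_\psi,\psi\partial_x]=x\partial_x+\psi\partial_\psi$.
\end{proof}

\section{The HOMFLY-PT homology of knots}\label{sec:knots}

From now on the braid closes to a knot $K$. Let $E(K)$ be the homology of $(\rH(K),d_1)$, and let $a_{\min}$ and $a_{\max}$ be the extreme $a$-degrees of $\rH(K)$.

\begin{proposition}\label{prp:line}
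Suppose that $E(K)$ is non-zero in degree $(a,q,t)$. Then $a+q=0$. Furthermore, $a>0$ implies $a<a_{\max}$, and $a<0$ implies $a>a_{\min}$.
\end{proposition}

\begin{proof}
Let $y\in\rH(K)$ be a homogeneous cycle of this degree which is not a boundary. By Corollary \ref{cor:homotopy} we have $\frac12(a+q)y=d_1d^*y$, so $a+q=0$.

If $a>0$, then $q<0$, and $ey\neq0$ by Theorem \ref{thm:lefschetz}. This is a cycle with $a+q=4$, so it is a boundary by the first part. Hence $\rH(K)$ is non-zero in $a$-degree $a+2$.

If $a<0$, then $q>0$, and Theorem \ref{thm:lefschetz} gives a homogeneous $y'$ with $y=ey'$. If $a=a_{\min}$, then $y'$ is a cycle with $a+q=-4$, and hence a boundary. But then $y$ is a boundary as well, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:knight}]
The first statement is contained in Proposition \ref{prp:line}.

If $K$ is the closure of a $3$-braid, the exterior degree on $\rC$ lies between $0$ and $2$, so $a_{\max}-a_{\min}\leq4$. By Theorem \ref{thm:rasmussen}(3) the differentials after $d_1$ lower $a$ by at least $4$. If one of them were non-zero, we would have $a_{\min}<a_{\max}$, with $E(K)$ non-zero in both of these degrees. Proposition \ref{prp:line} would then give $a_{\max}\leq0\leq a_{\min}$, which is absurd. So $E(K)\cong\Q$.

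If the braid is positive, then $S^-=\emptyset$ for all $S$. By (\ref{eq:weight}) an element of $H_S$ with $a+q=0$ is then a multiple of $1\in B_S$. If $S$ contains a crossing $c$, the state $\{c\}$ is not closed, so $\kappa\cdot1\neq0$. Hence the part of $\rC$ with $a+q=0$ is one-dimensional, and $\dim E(K)\leq1$. Equality follows from Theorem \ref{thm:rasmussen}(3).
\end{proof}

For Theorem \ref{thm:super} we need to know how $d^*$ interacts with $e$.

\begin{lemma}\label{lm:commute}
The operator $e'=[d^*,e]$ satisfies $[e,e']=0$ and $(e')^2=0$.
\end{lemma}

\begin{proof}
It suffices to check this on each summand $V_X\otimes F[\Psi]$ of (\ref{eq:generic}). By Lemma \ref{lm:constant} we have $\theta_c=\vartheta_c\otimes\gamma_c(X)$ there, where the $\vartheta_c$ are anticommuting odd operators on $V_X$ of square $0$. Together with the multiplication operators by $F[\Psi]$ they generate a supercommutative algebra $\mathcal A$, which contains $e$. As $d^*$ acts as a derivation of $F[\Psi]$ tensored with the identity of $V_X$, we have $[d^*,\mathcal A]\subset\mathcal A$. So $e'$ is an odd element of $\mathcal A$, and both statements follow.
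\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:super}]
We realize $\Sl(2|1)$ by linear vector fields in two even variables $x,y$ and one odd variable $\psi$. On the even part we define the action by
\[
x\partial_y\mapsto e,\qquad y\partial_x\mapsto f,\qquad x\partial_x-y\partial_y\mapsto\frac q2,\qquad x\partial_x+y\partial_y+2\psi\partial_\psi\mapsto\frac a2.
\]
The odd part is the sum of two $2$-dimensional irreducible $\Sl(2)$-modules. One of them, $U$, has highest weight vector $x\partial_\psi$, and the other, $U'$, has lowest weight vector $\psi\partial_x$.

Consider the finite dimensional $\Sl(2)$-module $\End(\rH(K))$. The element $d_1$ has weight $1$ and commutes with $e$. So there is an $\Sl(2)$-map $U\to\End(\rH(K))$ with $x\partial_\psi\mapsto d_1$. The element $d^*$ has weight $-1$, and $[e,[e,d^*]]=0$ by Lemma \ref{lm:commute}. In an irreducible module of dimension at least $4$ the square of the raising operator is injective in weight $-1$. So $d^*$ lies in a sum of $2$-dimensional irreducible modules, and there is an $\Sl(2)$-map $U'\to\End(\rH(K))$ with $\psi\partial_x\mapsto\frac12d^*$.

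The central element $x\partial_x+y\partial_y+2\psi\partial_\psi$ of the even part acts as $-1$ on $U$ and as $1$ on $U'$, which matches the $a$-degrees of $d_1$ and $d^*$. It remains to check the brackets of two odd elements. By equivariance it is enough to do this on generators of the $\Sl(2)$-modules $\mathrm{Sym}^2U$, $\mathrm{Sym}^2U'$ and $U\otimes U'$. We take $(x\partial_\psi)^2$, $(\psi\partial_x)^2$ and $x\partial_\psi\otimes\psi\partial_x$. The required identities are
\[
d_1^2=0,\qquad(d^*)^2=0,\qquad[d_1,\tfrac12d^*]=\tfrac14(a+q),
\]
and they hold by Corollary \ref{cor:homotopy}.

For the last statement let $G=d_1+e'$. This operator raises $q$ by $2$ and preserves $t-a-q/2$. By Lemma \ref{lm:commute} and the Jacobi identity,
\[
G^2=[d_1,[d^*,e]]=[[d_1,d^*],e]=[\tfrac12(a+q),e]=2e.
\]
By Theorem \ref{thm:lefschetz} we have $b_{-j}=b_j$, and $G^{2j}$ is injective in degree $q=-2j$. For $j\geq1$ it follows that $G$ is injective in this degree, so $b_{-j}\leq b_{-j+1}$.
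\end{proof}

\section{The $\Sl(N)$ homology of knots}\label{sec:torsion}

Let $K$ be the closure of a braid on $n\geq2$ strands, and write
\[
r=\dim\rH(K),\qquad r_N=\dim\rKR_N(K;\Q),\qquad\varrho=\rank\big(d_1\colon\rH(K)\to\rH(K)\big).
\]
By Theorem \ref{thm:rasmussen}(3) we have $r_N\leq r$.

\begin{lemma}\label{lm:rank}
We have $\varrho\geq(r-1)/6$.
\end{lemma}

\begin{proof}
Write $r=m_0+m_1+m_2$, where $m_0$ is the dimension of the part of $\rH(K)$ with $a=q=0$, $m_1$ that of the part with $a=-q\neq0$, and $m_2$ that of the part with $a+q\neq0$. Theorem \ref{thm:knight} gives $m_2\leq2\varrho$. The symmetry $(a,q)\mapsto(a,-q)$ of Theorem \ref{thm:lefschetz} gives $m_1\leq m_2$.

Every differential in the spectral sequence for $N=1$ preserves $a+q$ and changes $a$. So a generator counted by $m_0$ can only cancel against one counted by $m_1$, and $m_0\leq m_1+1$. Altogether $r\leq3m_2+1\leq6\varrho+1$.
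\end{proof}

By Theorem \ref{thm:rasmussen}(2) the projection $(C,\partial+d_N)\to(C_N,\partial)$ is an $R$-linear quasi-isomorphism. We simplify its source by conjugating with an exponential of the homotopies (\ref{eq:slide}), a device also used in \cite{GHM}. For $j\geq1$ let
\[
\overline W_j=\frac1{j+1}\sum_{k=1}^nz_k^{j+1},\qquad\bar d_j=d_{\overline W_j}.
\]
These operators act on the first factor of (\ref{eq:split}) only, and $\bar d_1$ agrees with $d_1$ on $\rC$.

\begin{lemma}\label{lm:gauge}
For $N\geq1$ the complex $(C,\partial+d_N)$ is $R$-linearly isomorphic to $(C,\partial+b)$, where
\[
b=\bar x^Nd_0+b',\qquad b'=\sum_{j=1}^{\min(N,n-1)}\binom Nj\bar x^{N-j}\,\bar d_j.
\]
\end{lemma}

\begin{proof}
Substituting $x_k=\bar x+z_k$ gives
\[
\sum_{k=1}^n\frac{x_k^{N+1}}{N+1}=\frac{n\bar x^{N+1}}{N+1}+\sum_{j=1}^N\binom Nj\bar x^{N-j}\,\overline W_j.
\]
Every $\overline W_j$ lies in the ideal $(z_1,\ldots,z_n)$. For $j\geq n$ it is a polynomial in $\overline W_1,\ldots,\overline W_{n-1}$, which has no constant or linear terms for degree reasons. Since $W\mapsto d_W$ is a derivation and $d_{n\bar x}=d_0$, we conclude that
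\[
d_N-b=\sum_{k=1}^nz_kg_k,
\]
where each $g_k$ is an $R$-linear combination of $d_0,\bar d_1,\ldots,\bar d_{n-1}$.

Let $Y=\sum_k\zeta_kg_k$. Then $[\partial,Y]=d_N-b$ by (\ref{eq:slide}). The operators $Y$, $b$ and $d_N$ lie in the supercommutative algebra generated by $R$, the $\theta_c$ and the $d_W$, and $Y$ is even and nilpotent. Hence
\[
(\partial+b)\exp(Y)=\exp(Y)(\partial+[\partial,Y]+b)=\exp(Y)(\partial+d_N).\qedhere
\]
\end{proof}

\begin{proposition}\label{prp:dimensions}
For every $N\geq1$ we have $\dim\KR_N(K;\Q)\leq Nr-2\varrho$. If $N\geq n$, then $r_N=r$.
\end{proposition}

\begin{proof}
Filter $(C,\partial+b)$ by the exterior degree. The first page of the resulting spectral sequence is $\rH(K)\otimes\Q[\bar x,\bar\psi]$ with differential $b$. As $d_0=\partial/\partial\bar\psi$, the second page is the homology of
\[
\big(\rH(K)\otimes\Q[\bar x]/(\bar x^N),\,b'\big).
\]
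This complex has dimension $Nr$. For $y\in\rH(K)$ the coefficient of $\bar x^{N-1}$ in $b'(y\otimes1)$ is $Nd_1y$. So $b'$ has rank at least $\varrho$, which proves the first statement.

Now let $N\geq n$, so that $b$ is divisible by $\bar x$. Multiplication by $\bar x$ is injective on $C$, so its mapping cone on $(C,\partial+b)$ is quasi-isomorphic to $(C/\bar xC,\partial)$. By (\ref{eq:split}) the homology of this cone has dimension $2r$.

We have $x_1-\bar x=[\partial+b,\zeta_1]$. So by Lemma \ref{lm:gauge} the cone of multiplication by $x_1$ on $C_N$ also has homology of dimension $2r$. Since $C_N$ is free over $\Q[x_1]/(x_1^N)$, the kernel and the cokernel of $x_1$ are both isomorphic to the reduced complex. Hence $2r\leq2r_N$.
\end{proof}

For sufficiently large $N$ the equality $r_N=r$ is due to Rasmussen \cite{Ra}.

\begin{proof}[Proof of Theorem \ref{thm:torsion}]
For any prime $p$ let $t_p$ be the number of cyclic summands in the $p$-primary torsion of $\KR_p(K;\Z)$. By the universal coefficient theorem,
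\[
2t_p=\dim\KR_p(K;\F_p)-\dim\KR_p(K;\Q).
\]
Theorem \ref{thm:wang} and the universal coefficient theorem for the reduced complex give
\[
\dim\KR_p(K;\F_p)=p\dim\rKR_p(K;\F_p)\geq p\,r_p.
\]
Combining this with Proposition \ref{prp:dimensions} and Lemma \ref{lm:rank}, we get
\begin{equation}\label{eq:final}
t_p\geq\frac{r-1}6-\frac p2\,(r-r_p).
\end{equation}
If $p\geq n$, the last term vanishes by Proposition \ref{prp:dimensions}. Finally, Kronheimer and Mrowka \cite{KM} proved that $r_2>1$ for a non-trivial knot. So $r>1$, and $t_p\geq1$.
\end{proof}

\begin{remark}\label{rem:shum}
The inequality (\ref{eq:final}) holds for every prime. For $p=2$ it proves Conjecture \ref{con:shum} for all knots with $6r_2>5r+1$. In other words, for a counterexample the spectral sequence from HOMFLY-PT homology to reduced Khovanov homology has to cancel at least $(r-1)/6$ of the $r$ generators.
\end{remark}

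\end{document}
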